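\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}

\title{Hardness of Target Set Selection with Majority Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every vertex $v$ of a graph on $n$ vertices has a degree $d_v$ and a threshold $t_v$, and turns active once $t_v$ of its neighbors are active. In {\em target set selection} (TSS) one looks for the fewest vertices whose activation spreads to the whole graph. The problem is very hard in general, but majority thresholds allow for better algorithms. Feige and Kogan left open whether the weak majority condition $t_v\ge\frac12 d_v$ admits an approximation ratio that depends only on the maximum degree $\Delta$. For bounded degree, only APX-hardness was known.

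We show that no such ratio exists unless $P=NP$. On $4$-regular graphs with all thresholds equal to~2, TSS is NP-hard to approximate within any constant, and it cannot be approximated within $(\log n)^{1/2-\epsilon}$ unless NP has quasi-polynomial time algorithms. For strict majority thresholds we prove NP-hardness within $\Omega(\Delta)$, which matches the known $O(\Delta)$ approximation. The known algorithm for degenerate thresholds is likewise optimal up to a constant factor.

The results come from a gap amplification method based on erasure codes, and do not use the unique games conjecture. The bound $(\log n)^{1/2-\epsilon}$ also holds for TSS with partial incentives under strict majority, and for the imbalance and the brush number of a graph.
\end{abstract}

\section{Introduction}

An instance of {\em Target Set Selection} (TSS) is a simple undirected graph $G=(V,E)$ with a nonnegative integer threshold $t_v$ at each vertex $v$. We choose a set $S$ of {\em seeds} and make them active. From then on, any vertex $v$ with at least $t_v$ active neighbors turns active, and active vertices stay active. If every vertex is eventually active, $S$ is a {\em target set}. The goal is to find a smallest one. The problem models the introduction of a product or an opinion into a social network through a few early adopters.

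With arbitrary thresholds there are strong hardness results~\cite{Che09}, so it is natural to restrict the thresholds. Feige and Kogan~\cite{FK19} studied populations that are reluctant to change. Writing $d_v$ for the degree of $v$, three of their classes, in increasing generality, are as follows.

\begin{defn}
An instance has {\em strict majority} thresholds (or is {\em conservative}) if $t_v>\frac12d_v$ for all $v$. It has {\em weak majority} thresholds if $t_v\ge\frac12d_v$ for all $v$. It is {\em conservative on average} (CoA) if $\sum_v t_v\ge|E|$.
\end{defn}

We write $n$ for the number of vertices, $\Delta$ for the maximum degree, $t_{\max}$ for the largest threshold, and $OPT$ for the size of a smallest target set. As in~\cite{FK19}, restrictions are listed in parentheses. For example, TSS($d=4,t=2$) is the problem on $4$-regular graphs with all thresholds equal to~2.

Under strict majority $OPT=\Omega(n/\Delta)$, which gives an approximation ratio of $O(\Delta)$~\cite{ABW10,FK19}. Under weak majority $OPT$ may be tiny, and the algorithm of~\cite{FK19} has ratio $\tilde O(\Delta\cdot OPT)$. That paper asks whether the dependence on $OPT$ is needed. It singles out TSS($d=4,t=2$), for which it proves APX-hardness and a ratio of $\tilde O(\sqrt n)$, and poses the problem of narrowing this gap. In particular, a constant factor approximation was not excluded. We exclude it, and we also determine the approximability of the strict majority case up to a constant factor.

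\subsection{Main results}

\begin{thm}\label{thm:weak}
TSS($d=4,t=2$) is NP-hard to approximate within any constant factor. For every fixed $\epsilon>0$, it has no polynomial time approximation within $(\log n)^{1/2-\epsilon}$, unless $NP\subseteq DTIME(2^{\mathrm{polylog}(n)})$.
\end{thm}

Thus in bounded degree graphs, passing from strict to weak majority destroys constant factor approximability. For strict majority, the ratio $O(\Delta)$ is attained by seeding all vertices, and this cannot be substantially improved.

\begin{thm}\label{thm:strict}
There is a constant $c>0$ such that for every sufficiently large fixed $\Delta$, TSS($d\le\Delta$, $t_v>\frac12d_v$) is NP-hard to approximate within $c\Delta$.
\end{thm}

Thresholds are called {\em degenerate} if every nonempty induced subgraph has a vertex whose threshold is at least its degree in that subgraph. Such instances have a $t_{\max}$-approximation~\cite{FK19}. This ratio is also of the right order.

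\begin{thm}\label{thm:degenerate}
There is a constant $c>0$ such that for every sufficiently large fixed $T$, TSS(degenerate, $t\le T$) is NP-hard to approximate within $cT$.
\end{thm}

\subsection{Additional results}

The approximability of weak majority instances and of CoA instances appear in~\cite{FK19} as separate open problems. For bounded degree we reduce the second to the first.

\begin{thm}\label{thm:complete}
Fix $\Delta\ge2$ and a nondecreasing function $\rho$. A polynomial time $\rho(n)$-approximation for TSS($d\le2\Delta$, $t_v=\frac12d_v$) yields a polynomial time $8\Delta\cdot\rho(n^{O(1)})$-approximation for CoA instances with $t_v\le d_v\le\Delta$.
\end{thm}

In TSS with partial incentives~\cite{CGRV15}, denoted TSS$_P$, there are no seeds. Instead we lower the threshold of each vertex $v$ by an integer $q_v\ge0$ so that the whole graph turns active, and we minimize $\sum_vq_v$. For strict majority, \cite{FK19} gives a ratio of $\tilde O(n^{1/3})$ and notes APX-hardness.

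\begin{thm}\label{thm:partial}
Both statements of Theorem~\ref{thm:weak} hold for TSS$_P$($t_v>\frac12d_v$), even on regular graphs.
\end{thm}

In a linear order of $V$, the imbalance of a vertex is the absolute difference between its numbers of earlier and later neighbors. The {\em imbalance} of a graph is the least possible sum of these values~\cite{BCG05}. It equals twice the {\em brush number} of~\cite{MNP08}.

\begin{cor}\label{cor:imbalance}
Both statements of Theorem~\ref{thm:weak} hold for the imbalance, and hence for the brush number, of $4$-regular graphs.
\end{cor}

\subsection{Related work}

Chen~\cite{Che09} proved that general TSS is quasi-NP-hard to approximate within $2^{\log^{1-\epsilon}n}$, and~\cite{FK19} strengthened this to NP-hardness on cubic graphs. A bound of $n^{1/2-\epsilon}$ follows from a planted dense subgraph conjecture~\cite{CNW16}. Such bounds can be transferred to majority thresholds by adding vertices of very large degree, but this says nothing about fixed $\Delta$.

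TSS($d\le4,t=2$) was shown to be NP-hard in~\cite{KLV17}, and TSS($d=4,t=2$) was shown to be APX-hard in~\cite{FK19}. For the larger class of bounded degree CoA instances, \cite{FK19} excludes every constant ratio under the unique games conjecture, by a reduction from directed feedback vertex set. Recent preprints announce proofs of that conjecture~\cite{Ope26a} and of the constant factor NP-hardness of directed feedback vertex set~\cite{Ope26b}. We use neither. Our only complexity theoretic input is the hardness of three-dimensional matching~\cite{Pet94}. NP-hardness of computing the imbalance is due to~\cite{BCG05}.

We borrow two constructions from coding theory: the LT codes of Luby~\cite{Lub02}, and the bounded complexity codes of Pfister, Sason and Urbanke~\cite{PSU05}. The counting argument in Lemma~\ref{lem:order} goes back to~\cite{ABW10}. The last step in the proof of Theorems~\ref{thm:strict} and~\ref{thm:degenerate} is a bounded degree version of the reduction to degenerate thresholds in~\cite{FK19}.

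\subsection{Proof techniques}

In a CoA instance there are no edges to spare. If the target set is small, almost every vertex must turn active with {\em exactly} its threshold number of active neighbors. This lets us encode exact cover. We build a {\em block} with $m$ dangling edges. On a YES instance, a certain half of these edges suffices to activate the block, which then passes activation out through the other half. On a NO instance, every activation order is inexact by $\Omega(m)$, whatever the block is attached to.

So on a NO instance we pay for each copy of the block. On a YES instance we would like to pay much less, by feeding the outputs of some copies into the inputs of others. The difficulty is that the reduction does not know which edges are the inputs.

We place a block on every axis-parallel line of the grid $[m]^r$, with one dangling edge at each point of the line. For {\em every} choice of the input half, the resulting flow through the grid is acyclic, and a typical point receives activation from $\frac r2\pm O(\sqrt r)$ of its $r$ lines. At each point we therefore need a low degree gadget which is activated by a random half of its edges, with almost no waste. This is precisely what the peeling decoder of a capacity achieving erasure code provides. We end up paying for only an $O(1/\sqrt r)$ fraction of the inputs. Hiding one coordinate among many independent random ones is similar in spirit to the privacy blanket of~\cite{BBGN19}.

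To obtain a $4$-regular graph we pad every vertex with extra incoming and outgoing edges. We chain many copies of the instance, so that the outgoing edges of one copy supply the next. A rigid gadget, the {\em cable}, forces almost all of these edges to point the same way.

\subsection{Discussion}

Theorems~\ref{thm:strict} and~\ref{thm:degenerate} are tight up to constants. Theorem~\ref{thm:weak} does not close the gap for weak majority, and we do not determine whether a polylogarithmic ratio is attainable there. By Theorem~\ref{thm:complete}, for bounded degrees this is the same question as for all CoA instances. The exponent $\frac12$ comes from the standard deviation of a sum of $r$ random bits, so better codes alone would not improve it.

\section{Gadgets}

\subsection{Orders and cables}

The {\em excess} of an instance is $\sum_vt_v-|E|$, so an instance is CoA if and only if its excess is nonnegative. Given a linear order of $V$, we let each edge point from its earlier end to its later end, and we write $b(v)$ for the number of edges pointing into $v$. The {\em deviation} of $A\subseteq V$ is
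\[
\dev(A)=\sum_{v\in A}|b(v)-t_v|.
\]

\begin{lem}\label{lem:order}
(a) Every order yields a target set of size at most $\dev(V)$.

(b) In a CoA instance with $t_{\max}\le D$, every target set $S$ yields an order with $\dev(V)\le2D|S|$.
\end{lem}

\begin{proof}
For (a), seed the vertices with $b(v)<t_v$. For (b), order the vertices by activation time. Only seeds can have $t_v>b(v)$, so the positive terms of $\sum_v(t_v-b(v))$ add up to at most $D|S|$. The whole sum equals the excess and is nonnegative. Hence the absolute values of the negative terms also add up to at most $D|S|$.
\end{proof}

If $t_v=\frac12d_v$ for all $v\in A$, then counting the edges between $A$ and $V\setminus A$ gives
\begin{equation}\label{eq:flow}
\bigl|\#\{\text{edges into }A\}-\#\{\text{edges out of }A\}\bigr|
=\Bigl|\sum_{v\in A}(2b(v)-d_v)\Bigr|\le2\,\dev(A).
\end{equation}

A {\em gadget} is a graph with thresholds and with dangling half-edges, called {\em ports}. Joining two ports creates an edge. Ports count toward degrees, but not toward the excess of a gadget. A joined port is {\em live} if the vertex at its far end is active.

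\begin{defn}
For $q\ge2$ and $L\ge3q$, the {\em cable} $C(q,L)$ has vertices $1,\ldots,L$, all of threshold~2, with $i$ and $j$ adjacent when $|i-j|\in\{1,q\}$. It has one {\em left port} at each of $1,\ldots,q$, and an {\em extra} left port at vertex~1. Symmetrically, it has one {\em right port} at each of $L-q+1,\ldots,L$, and an extra right port at $L$.
\end{defn}

All degrees in a cable are~4. If the $q+1$ left ports are live, the vertices turn active one after another from left to right. The same holds from right to left. The next lemma says that any order of small deviation uses the ports in nearly one of these two ways.

\begin{lem}\label{lem:cable}
Suppose a graph contains the cable $C(q,3qK)$, and an order has deviation $\beta<K$ on it. Then one of the following holds.
\begin{itemize}
\item The cable is {\em forward}: at most $\beta$ left ports point out, and at most $\beta$ right ports point in.
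\item The cable is {\em backward}: at most $\beta$ right ports point out, and at most $\beta$ left ports point in.
\end{itemize}
\end{lem}

\begin{proof}
Split the cable into $K$ intervals of length $3q$. One of them, $A$, has deviation~0. With its boundary edges regarded as ports, $A$ is a copy of $C(q,3q)$, and we number its vertices $1,\ldots,3q$. The earliest vertex of $A$ has two ports pointing in, and the latest has two ports pointing out. Only vertices $1$ and $3q$ have two ports. By symmetry, assume that $1$ is the earliest and $3q$ is the latest.

We claim that the first $q$ vertices of $A$ are $1,\ldots,q$, in this order. Suppose the first $j<q$ are $1,\ldots,j$, and the next one is $i\ge j+2$. Then $i\ne3q$, and both $i-1$ and $i+1$ are later than $i$. So the two other edges at $i$ point into $i$. If $i\le2q$, one of them leads to $i+q$, and if $i>2q$, one of them leads to $i-q>j$. In either case that vertex belongs to $A$ and is later than $i$, a contradiction.

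By the claim, all $q+1$ left ports of $A$ point in. By~\eqref{eq:flow}, all its right ports point out. Now suppose that $y$ right ports of the whole cable point in. Apply~\eqref{eq:flow} to $A$ together with the part of the cable to its right. This gives $(q+1)+y-(q+1-y)\le2\beta$, so $y\le\beta$. The left ports of the cable are treated in the same way.
\end{proof}

We use two more elementary gadgets. Each is a path on $d\ge1$ vertices with one port at every vertex.
\begin{itemize}
\item In an {\em OR-path} all thresholds are~1. Its excess is~1. One live port or one seed activates it. For $d=0$ we take a single vertex of threshold~1 without a port.
\item In an {\em AND-path} every threshold is the degree minus one. Its excess is $d-1$. If all ports but one are live, activation moves from the ends toward the remaining port and covers the whole path.
\end{itemize}
Every vertex of a cable, an OR-path or an AND-path satisfies
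\begin{equation}\label{eq:small}
t_v\le2,\qquad d_v\le t_v+2,\qquad d_v\le2t_v+1 .
\end{equation}

\subsection{Blocks}

We reduce from the following gap version of three-dimensional matching.

\begin{thm}[\cite{Pet94}]\label{thm:3dm}
There are constants $B$ and $\epsilon_0>0$ for which the following is NP-hard. Given $3s$ elements and a family $\T$ of triples, with each element in at least one and at most $B$ triples, distinguish between two cases. YES: $\T$ contains $s$ disjoint triples. NO: $\T$ contains at most $(1-\epsilon_0)s$ disjoint triples.
\end{thm}

By listing each triple twice and doubling $B$, we may assume that $2s\le|\T|\le Bs$.

\begin{lem}\label{lem:block}
There is a constant $\eta>0$ such that from an instance of Theorem~\ref{thm:3dm} one can build in polynomial time a gadget, the {\em block}, with the following properties. It has $m=\Theta(s)$ ports, $O(m)$ vertices and excess $m/2$, and it satisfies~\eqref{eq:small}. Moreover:
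\begin{itemize}
\item In the YES case there is a set $I$ of $m/2$ ports such that, if they are live, the whole block turns active.
\item In the NO case, every order of every graph containing the block has deviation at least $\eta m$ on the block.
\end{itemize}
\end{lem}

\begin{proof}
For each element take an OR-path, with one port for every triple containing it. For each triple take a cable $C(2,6)$, and join its three left ports to the paths of its three elements. Add $3|\T|-6s$ dummy vertices, each with threshold~1 and a single port. The ports of the block are the right ports of the cables and the ports of the dummies, so $m=6|\T|-6s$.

A cable $C(2,6)$ has threshold sum~12 and nine edges, and it is attached by three more edges, so it contributes nothing to the excess. Each path and each dummy contributes~1. The excess is therefore $3|\T|-3s=m/2$.

In the YES case, let $I$ consist of the ports of the dummies and the right ports of $s$ disjoint triples. Then $|I|=m/2$. These ports activate the dummies and the $s$ cables. Those cables activate all paths, and the paths activate the remaining cables.

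In the NO case, consider an order with deviation $\delta$ on the block. Call an element {\em good} if its path and the cables of all triples containing it have deviation~0, and {\em bad} otherwise. At most $3\delta$ elements are bad. If the path of a good element has $d$ vertices, then exactly $d$ edges point into these vertices, and $d-1$ of them are edges of the path. So exactly one of its ports points in. By Lemma~\ref{lem:cable} with $K=1$, a good element thus lies in exactly one triple whose cable is backward.

It follows that the backward triples consisting of three good elements are disjoint. They miss at least $3\epsilon_0s$ elements. Each missed element is bad or shares a triple with a bad element, so $3\epsilon_0s\le3\delta(2B+1)$. Since $m\le6Bs$, the lemma follows.
\end{proof}

\subsection{Mixers}

\begin{defn}
A {\em code} of length $r$ is a bipartite graph between {\em variables} and {\em checks}, with no isolated checks, in which $r$ of the variables are marked as {\em transmitted}. Its {\em size} is its number of vertices plus edges. Its {\em dimension} is the number of variables minus the number of checks.

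{\em Peeling} is the following rule: if all but one of the variables adjacent to a check are known, the last one becomes known. For a set $J$ of transmitted variables, let $g(J)$ be the least number of variables that must be revealed, in addition to $J$, for peeling to make all variables known. The {\em loss} of the code is $\E[g(J)]$, where $J$ is uniform among all $2^r$ subsets.
\end{defn}

We need two families of codes. The first has very small loss. It is Luby's construction~\cite{Lub02}, and Appendix~\ref{app:LT} proves the bound in the form we use.

\begin{lem}\label{lem:LT}
For every $r\ge4$ there is a code of length $r$, dimension at least $r/2$, size $O(r\log r)$ and loss $O(\sqrt r)$. It can be found in time $2^{O(r^2)}$.
\end{lem}

The second family has linear size. It is used only for Theorems~\ref{thm:strict} and~\ref{thm:degenerate}.

\begin{thm}[\cite{PSU05}]\label{thm:PSU}
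There is a constant $C$ such that for every $\epsilon>0$ there are codes of arbitrarily large length $r$ with size at most $Cr$, dimension at least $(\frac12-\epsilon)r$ and loss at most $\epsilon r$.
\end{thm}

These are the check-regular repeat-accumulate codes of~\cite{PSU05} at erasure probability $\frac12$, with the bits that are fixed to zero deleted from the graph. In the language of that paper, the rate is within $\epsilon$ of capacity, iterative decoding leaves a vanishing fraction of the bits erased, and the number of edges per information bit is bounded independently of $\epsilon$.

The {\em mixer} of a code is the following gadget. Replace each variable by an OR-path and each check by an AND-path, and join their ports according to the edges of the code. The path of each transmitted variable has one additional port, and these are the $r$ ports of the mixer. A check of degree $d$ contributes $d-1$ to the excess and is attached by $d$ edges, so the excess of the mixer equals the dimension of the code. Activation simulates peeling. Hence if the ports in $J$ are live, then $g(J)$ seeds activate all OR-paths, and so the whole mixer.

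\section{Hardness of approximation}

\subsection{Instances that are conservative on average}

The following lemma is the gap amplification on which all our hardness results rest.

\begin{lem}\label{lem:grid}
Take a block with $m$ ports, and a code of length $r$, dimension at least $r/2$, size $Z$ and loss $\ell$. One can build, in time polynomial in $Zm^r$, a CoA instance with $O(Zm^r)$ vertices that satisfies~\eqref{eq:small} and has
\[
OPT\le\ell m^r\ \text{ in the YES case},\qquad
OPT\ge\frac{\eta}{4}\,rm^r\ \text{ in the NO case}.
\]
\end{lem}

\begin{proof}
Number the ports of the block by $[m]=\{1,\ldots,m\}$ and those of the mixer by $[r]$. A {\em line in direction $i$} is a set of $m$ points of $[m]^r$ that agree outside coordinate $i$. There are $rm^{r-1}$ lines in all. Take one mixer for each point and one block for each line. For every point $z$ and every $i\in[r]$, join port $i$ of the mixer at $z$ to port $z_i$ of the block on the line through $z$ in direction $i$.

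The resulting graph is simple, satisfies~\eqref{eq:small}, and has $O(Zm^r)$ vertices because $Z\ge r$. It is CoA, since its excess is at least
\[
rm^{r-1}\cdot\frac m2+m^r\cdot\frac r2-rm^r=0 .
\]

In the NO case, every order has deviation at least $\eta m$ on each of the $rm^{r-1}$ blocks. Lemma~\ref{lem:order}(b) with $D=2$ gives $4\,OPT\ge\eta rm^r$.

In the YES case, let $I\subseteq[m]$ be as in Lemma~\ref{lem:block}, and put $J(z)=\{i:z_i\notin I\}$. In the mixer at $z$, place $g(J(z))$ seeds that activate it once the ports in $J(z)$ are live. As $|I|=m/2$, the set $J(z)$ is a uniform subset of $[r]$ when $z$ is a uniform point. So there are $\ell m^r$ seeds in total.

We show by induction on $|J(z)|$ that the mixer at $z$ turns active. Let $i\in J(z)$, and consider the line through $z$ in direction $i$. Every point $z'$ on it with $z'_i\in I$ has $J(z')=J(z)\setminus\{i\}$, so its mixer turns active by the induction hypothesis. The ports in $I$ of the block on this line are then live, and the block turns active. Thus all ports in $J(z)$ of the mixer at $z$ become live, which is vacuous when $J(z)$ is empty. Hence this mixer turns active. Once all mixers are active, all blocks turn active too.
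\end{proof}

\subsection{Weak majority threshold functions}

We next turn a CoA instance into one in which every threshold is exactly half the degree.

\begin{lem}\label{lem:chain}
Fix $D\ge2$. Let $(G,t)$ be a CoA instance with $t_v\le D$ and $d_v\le t_v+D$ for all $v$. In polynomial time one can compute an integer $W$ and an instance $(G',t')$, with all degrees in $\{4,2D\}$ and all thresholds equal to half the degree, such that the following hold.
\begin{itemize}
\item[(a)] $OPT(G')\le W\cdot(OPT(G)+1)$.
\item[(b)] A target set $S'$ of $G'$ can be converted in polynomial time into a target set of $G$ of size at most $4D|S'|/W$.
\end{itemize}
\end{lem}

\begin{proof}
Let $G$ have $n$ vertices and excess $\gamma\ge0$. Add $\gamma$ isolated edges and $n$ isolated vertices, giving all new vertices threshold~0. This does not affect target sets, and it makes the excess~0. We keep the name $G$.

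Attach to each vertex $v$ a total of $D-t_v$ ports called {\em entries} and $D-d_v+t_v$ ports called {\em exits}, and change its threshold to $D$. Its degree is now $2D$. Since $\sum_v(d_v-2t_v)=0$, there are equally many entries and exits. Let $W$ be their common number. The isolated vertices ensure that $W\ge2n$.

Take $W$ copies $G_i$ of this gadget and $W$ cables $C_i=C(W,3W^2)$, indexed modulo $W$. Join the exits of $G_i$ to the $W$ ordinary left ports of $C_i$. Join the $W$ ordinary right ports of $C_i$ to the entries of $G_{i+1}$. Finally, join the extra right port of $C_i$ to the extra left port of $C_{i+1}$. The ordinary ports of a cable are at distinct vertices, so the resulting graph $G'$ is simple.

For (a), seed the first $W$ vertices of $C_0$, and an optimal target set of $G$ in every copy. The cable $C_0$ turns active. When $C_{i-1}$ is active, all entries of $G_i$ are live, so each vertex $v$ of $G_i$ needs only $t_v$ further active neighbors. Thus $G_i$ turns active, and then so does $C_i$.

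For (b), note that $G'$ has excess~0. By Lemma~\ref{lem:order}(b), $S'$ yields an order of total deviation at most $2D|S'|$. The sum over $i$ of $\dev(C_{i-1})+\dev(G_i)+\dev(C_i)$ counts each vertex at most twice. Hence for some $i$, the quantities $\alpha=\dev(G_i)$ and $\beta=\dev(C_{i-1})+\dev(C_i)$ satisfy
\[
\alpha+\beta\le4D|S'|/W .
\]
We find a target set of $G$ of size at most $\alpha+\beta$. If $\alpha+\beta\ge W$, take the $n$ original vertices. Otherwise Lemma~\ref{lem:cable}, with $q=K=W$, applies to both $C_{i-1}$ and $C_i$.

Suppose one of these cables is forward and the other is backward. Then, with at most $\beta$ exceptions, the $2W$ ports of $G_i$ all point in or all point out. By~\eqref{eq:flow}, $2W-2\beta\le2\alpha$, a contradiction.

So the two cables have the same direction. Reversing the order changes no deviation in $G'$, because each threshold is half the degree. We may therefore assume that both cables are forward. Call a port of $G_i$ {\em wrong} if it is an entry pointing out or an exit pointing in. At most $\beta$ ports are wrong. For $v\in G_i$, let $e_v$ be its number of wrong ports, and let $b'(v)$ and $b(v)$ be its numbers of earlier neighbors in $G'$ and in $G_i$. Then $b'(v)$ differs from $b(v)+D-t_v$ by at most $e_v$, so
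\[
|b(v)-t_v|\le|b'(v)-D|+e_v .
\]
The order induced on $G_i$ thus has deviation at most $\alpha+\beta$ in the instance $(G,t)$. Lemma~\ref{lem:order}(a) gives the required target set.
\end{proof}

Theorem~\ref{thm:complete} follows by taking $D=\Delta$. The case $OPT(G)=0$ can be recognized directly, and otherwise $OPT(G)+1\le2\,OPT(G)$. We now prove Theorem~\ref{thm:weak}.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Apply Lemma~\ref{lem:grid} with the code of Lemma~\ref{lem:LT}. By~\eqref{eq:small}, we may then apply Lemma~\ref{lem:chain} with $D=2$. In time $m^{O(r)}2^{O(r^2)}$ we obtain an instance of TSS($d=4,t=2$) with $n=m^{O(r)}$ vertices and
\[
OPT=O(\sqrt r\,)\cdot Wm^r\ \text{ in the YES case},\qquad
OPT\ge\frac{\eta r}{32}\cdot Wm^r\ \text{ in the NO case}.
\]
The gap is $\Omega(\sqrt r)$. Taking $r$ to be a large constant proves the first statement. For the second, assume $\epsilon<\frac12$ and take $r=\lceil(\log m)^{1/\epsilon}\rceil$. The reduction runs in quasi-polynomial time, and $\log n=O(r^{1+\epsilon})$. Hence $(\log n)^{1/2-\epsilon}=o(\sqrt r)$.
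\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:imbalance}]
In a $4$-regular graph with thresholds~2, the imbalance of an order is $2\,\dev(V)$. By Lemma~\ref{lem:order}, the imbalance of the graph lies between $2\,OPT$ and $8\,OPT$.
\end{proof}

\subsection{Strict majority and degenerate threshold functions}

One construction proves both Theorem~\ref{thm:strict} and Theorem~\ref{thm:degenerate}.

\begin{thm}
There is a constant $c>0$ such that for every sufficiently large fixed $\Delta$, TSS is NP-hard to approximate within $c\Delta$ on instances whose degrees and thresholds are at most $\Delta$, and whose thresholds are both strict majority and degenerate.
\end{thm}

\begin{proof}
All implicit constants in this proof are independent of $\Delta$. Fix a code from Theorem~\ref{thm:PSU} with $\epsilon=1/\Delta$ and $r\ge\Delta$, and add $\lceil r/\Delta\rceil$ isolated variables. The new code has dimension at least $r/2$, size $O(r)$ and loss at most $3r/\Delta$. It depends only on $\Delta$. So Lemma~\ref{lem:grid} gives in polynomial time an instance $(G,t)$ with $n=O(rm^r)$ vertices, in which $OPT(G)=O(rm^r/\Delta)$ in the YES case and $OPT(G)=\Omega(rm^r)$ in the NO case.

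Partition the vertices into $\lceil n/\Delta\rceil$ nonempty groups of size at most $\Delta$. For each group add two {\em hubs}, each adjacent to the whole group and with threshold equal to its degree. Raise every original threshold by~2, and call the result $G'$. For $\Delta\ge6$, its degrees and thresholds are at most $\Delta$.

The hubs have strict majority thresholds. So do the original vertices, since $2(t_v+2)>d_v+2$ by~\eqref{eq:small}. To check degeneracy, take a nonempty induced subgraph. If it contains a hub, that hub has threshold at least its degree. Otherwise every vertex in it has this property, since $t_v+2\ge d_v$.

A target set of $G$ together with all hubs is a target set of $G'$. Conversely, each original vertex has only two hubs as neighbors, so deleting the hubs from a target set of $G'$ leaves a target set of $G$. Thus
\[
OPT(G)\le OPT(G')\le OPT(G)+2\lceil n/\Delta\rceil ,
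\]
and the gap between the two cases is still $\Omega(\Delta)$.
\end{proof}

Using Lemma~\ref{lem:LT} with $r=\Delta^2$ in place of Theorem~\ref{thm:PSU}, the same proof gives a gap of $\Omega(\Delta/\log\Delta)$. So~\cite{PSU05} is needed only to remove the logarithm.

\section{Target Set Selection with Partial Incentives}

Theorem~\ref{thm:partial} follows from the gap in the proof of Theorem~\ref{thm:weak} and the next lemma.

\begin{lem}
From an instance $G$ of TSS($d=4,t=2$) with $n$ vertices, one can build in polynomial time a regular instance of TSS$_P$($t_v>\frac12d_v$) with $n^2$ vertices whose optimum lies between $\frac1{25}n^2\,OPT(G)$ and $3n^2\,OPT(G)$.
\end{lem}

\begin{proof}
Replace each vertex by a {\em cloud} of $n$ independent vertices, and each edge by a complete bipartite graph between two clouds. All degrees are $4n$. Set all thresholds to $2n+1$.

For the upper bound, give every vertex an incentive of~1. Give a further $2n$ to every vertex in the clouds of an optimal target set of $G$. The clouds then follow the activation process of $G$. The cost is $n^2+2n^2\,OPT(G)\le3n^2\,OPT(G)$, since $OPT(G)\ge1$.

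For the lower bound, take any feasible incentives and order the vertices by activation time. Call a vertex {\em heavy} if its incentive exceeds $n/5$. Let $S$ be the set of vertices of $G$ whose clouds contain more than $n/5$ heavy vertices. The total incentive is at least $n^2|S|/25$, so it suffices to show that $S$ is a target set of $G$.

For $v\notin S$, let the {\em leader} of $v$ be the earliest vertex of its cloud that is not heavy. The leader has more than $9n/5$ earlier neighbors. If $u\notin S$ is a neighbor of $v$ with a later leader, then the cloud of $u$ supplies only heavy vertices among these, so at most $n/5$. If $v$ had three such neighbors, its leader would have at most $n+3n/5$ earlier neighbors, a contradiction. Hence at least two neighbors of $v$ are in $S$ or have an earlier leader. So $S$ activates the other vertices of $G$ in the order of their leaders.
\end{proof}

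\appendix
\section{Codes with small loss}\label{app:LT}

We prove Lemma~\ref{lem:LT}. The construction uses Luby's ideal soliton distribution~\cite{Lub02}, and the Poisson model is the one studied by Darling and Norris~\cite{DN05}.

Let $k=\lceil r/2\rceil$. The variables are $k$ {\em messages} and $r$ transmitted variables $y_1,\ldots,y_r$. There are $r$ checks, and check $i$ is adjacent to $y_i$ and to a set $N_i$ of messages. The dimension is $k$. Choose the sets $N_i$ independently, as follows. Pick $d\in\{2,\ldots,k\}$ with probability $\frac{k}{(k-1)d(d-1)}$, and then pick a uniform set of $d$ messages. The expected size of the code is $O(r\log r)$.

We show below that the expected loss is $O(\sqrt r)$. By Markov's inequality, some outcome then meets both bounds. It can be found by exhaustive search, as there are at most $2^{kr}$ outcomes and each loss can be computed in time $2^{O(r)}$.

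For a list $\mathcal N$ of sets of messages, let $h(\mathcal N)$ be the least number of messages that must be revealed for peeling, with these sets as checks, to recover all messages. Once all messages are known, peeling recovers every $y_i$. So $g(J)\le h((N_i)_{i\in J})$. Adding a set to a list changes $h$ by at most~1, since each set is used to recover at most one message. The expected absolute difference between $|J|$ and an independent Poisson variable of mean $k-1$ is $O(\sqrt r)$. It therefore suffices to show that $\E[h(\mathcal N)]=O(\sqrt k)$ when $\mathcal N$ consists of a Poisson$(k-1)$ number of independent sets. In this model the multiplicities of different sets are independent Poisson variables, and a set of size $d\ge2$ has mean multiplicity
\[
\lambda_d=\frac{k}{d(d-1)\binom kd}=\frac1{(k-1)\binom{k-2}{d-2}} .
\]

We pick the messages in an order $x_1,\ldots,x_k$. Reveal an arbitrary message $x_1$. After picking $x_j$, for $j<k$, do the following for each unpicked message $x$. Inspect all sets that consist of $x$, $x_j$ and a subset of $\{x_1,\ldots,x_{j-1}\}$, and {\em mark} $x$ if one of them occurs in $\mathcal N$. Peeling recovers every marked message. Let $x_{j+1}$ be an unpicked marked message if there is one. Otherwise reveal an arbitrary unpicked message and let it be $x_{j+1}$.

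A set is inspected only at the step at which its number of unpicked members drops to one, so no set is inspected twice. Write $L=k-j$. The sets inspected for $x$ at step $j$ have total mean multiplicity
\[
\sum_{a=0}^{j-1}\binom{j-1}{a}\lambda_{a+2}
=\frac1{k-1}\sum_{a=0}^{j-1}\frac{\binom{j-1}{a}}{\binom{k-2}{a}}=\frac1L .
\]
Here we used $\sum_{a=0}^u\binom ua/\binom va=\sum_{a=0}^u\binom{v-a}{v-u}/\binom vu=\frac{v+1}{v+1-u}$, valid for $u\le v$.

Let $S_j$ be the number of marked unpicked messages just before the inspections of step $j$, and let $X_j$ be the number of messages first marked at this step. Conditioned on the past, $X_j$ is binomial with $L-S_j$ trials and success probability $1-e^{-1/L}$. Also
\[
S_1=0,\qquad S_{j+1}=\max(0,\,S_j+X_j-1).
\]
Raising the success probability to $1/L$ can only increase $S_{j+1}$. With that probability, $S_j+X_j-1$ has conditional mean $(1-1/L)S_j$ and conditional variance at most~1. Hence
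\[
\E[S_{j+1}^2]\le(1-1/L)^2\,\E[S_j^2]+1 .
\]
Since $(1-1/L)^2(L+1)+1\le L$, induction on $j$ gives $\E[S_j^2]\le k-j+1=L+1$. As $1-e^{-1/L}\ge\frac1L-\frac1{2L^2}$, we obtain
\[
\E[X_j]\ge1-\frac{\E[S_j]+1}{L}\ge1-\frac{\sqrt{L+1}+1}{L}.
\]
Exactly $k-\sum_{j<k}X_j$ messages are revealed. Therefore
\[
\E[h(\mathcal N)]\le1+\sum_{L=1}^{k-1}\frac{\sqrt{L+1}+1}{L}=O(\sqrt k),
\]
which completes the proof. \qed

\end{document}
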